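\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\brak}[1]{\langle#1\rangle}

\begin{document}

\title[Sharp dispersive estimates]{Sharp Dispersive Estimates for Schr\"odinger Operators on $\HH^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

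\begin{abstract}
We find the exact decay condition on a bounded potential under which the Schr\"odinger propagator on $\HH^{n+1}$, $n\ge1$, maps $L^1$ to $L^\infty$ with norm $O(t^{-3/2})$. For power decay $r^{-\beta}$ the condition is $\beta>\max(2,n)$. We also obtain the leading asymptotics in the presence of a threshold resonance and the optimal rate for short times.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast a bounded real potential $V$ on $\HH^{n+1}$, $n\ge 1$, must decay for the solutions of
\[
i\partial_tu-\Delta u+Vu=0
\]
to disperse at the free rate. We move the bottom of the continuous spectrum to zero by setting
\[
H_0:=-\Delta-\tfrac{n^2}4,\qquad H:=H_0+V,
\]
which changes the propagator only by a phase. Let $P_c$ be the projection onto the continuous spectral subspace of $H$, and let $r$ be the distance from a fixed origin $o$.

The $L^1\to L^\infty$ norm of $e^{itH_0}$ is $O(t^{-(n+1)/2})$ for $0<t\le1$ and $O(t^{-3/2})$ for $t\ge1$; see \cite{Ba,AP,IS}. Borthwick and Marzuola \cite{BM} proved the perturbed estimate
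\begin{equation}\label{disp}
\norm{e^{itH}P_c}_{L^1\to L^\infty}\le Ct^{-3/2},\qquad t\ge1,
\end{equation}
under two hypotheses. The first is exponential decay, $\abs V\le Ce^{-\alpha r}$ with $\alpha/n>1-\lfloor\frac{n+5}4\rfloor^{-1}$. The second is that the resolvent has no pole at the threshold. We replace the first by a necessary and sufficient condition, which is polynomial, and we describe what happens when the second fails.

Decay will be measured on the annuli $A_j:=\{j-1\le r<j\}$, $j\ge1$, by the moments
\[
\norm V_{(p)}:=\sum_{j\ge1}j^p\,\norm V_{L^\infty(A_j)}.
\]
The space of threshold resonances is
\[
\cR:=\Bigl\{u:\ Hu=0,\ \ \sup_j\norm u_{L^2(A_j)}<\infty\Bigr\}.
\]
It is trivial if $V\ge0$ (Lemma~\ref{positive}). For exponentially decaying $V$, it is trivial exactly when the resolvent has no pole at the threshold (Proposition~\ref{low}(a)).

\begin{theorem}\label{spec.thm}
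If $V$ is real and $\norm V_{(1)}<\infty$, then the spectrum of $H$ in $[0,\infty)$ is purely absolutely continuous. In particular, $0$ is not an eigenvalue. The space $\cR$ is finite dimensional, consists of bounded functions, and carries the Hilbert norm
\[
\norm u_*^2:=\lim_{\eps\to0^+}2\eps\int_{\HH^{n+1}} e^{-2\eps r}\abs u^2.
\]
\end{theorem}

Choose a real orthonormal basis $\{u_a\}$ of $\cR$, and let $\Pi$ be the operator with kernel $\sum_au_a(z)u_a(w)$. Our main result involves the exponents
\[
\kappa:=\max(1,n-1),\qquad \gamma:=\max\bigl(\tfrac{n+1}2,\,n-\tfrac12\bigr).
\]

\begin{theorem}\label{main.thm}
Let $V$ be real with $\norm V_{(\kappa)}<\infty$.
\begin{enumerate}
\item[(i)] If $\cR=\{0\}$, then \eqref{disp} holds.
\item[(ii)] In general, as $t\to\infty$,
\[
\Bigl\lVert e^{itH}P_c-\frac{e^{i\pi/4}}{\sqrt{\pi t}}\,\Pi\Bigr\rVert_{L^1\to L^\infty}=o(t^{-1/2}).
\]
If also $\norm V_{(3)}<\infty$, then the left side is $O(t^{-3/2})$ for $t\ge1$.
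\item[(iii)] For $0<t\le1$ we have $\norm{e^{itH}P_c}_{L^1\to L^\infty}\le Ct^{-\gamma}$.
\end{enumerate}
\end{theorem}

Thus \eqref{disp} holds if and only if $\cR=\{0\}$, and otherwise the rate is exactly $t^{-1/2}$. No smallness, symmetry or smoothness of $V$ is required. For $\HH^2$ and $\HH^3$ the rate in (iii) is the free one. The next theorem shows that no weaker bound on $\abs V$ over the annuli $A_j$ is sufficient.

\begin{theorem}\label{sharp.thm}
\begin{enumerate}
\item[(i)] Let $v_j\ge0$ satisfy $\sum j^\kappa v_j=\infty$. There is a bounded real radial potential, with $\abs V\le v_j$ on $A_j$, such that $H$ has no eigenvalues, $\cR=\{0\}$, and \eqref{disp} is false. For $n\ge3$ it can be chosen so that $e^{itH}$ is unbounded from $L^1$ to $L^\infty$ for every rational $t>0$.
\item[(ii)] For each $\gamma'<\gamma$ there is a bounded, real, compactly supported potential with $\sup_{0<t\le1}t^{\gamma'}\norm{e^{itH}P_c}_{L^1\to L^\infty}=\infty$.
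\end{enumerate}
\end{theorem}

In particular, \eqref{disp} holds for all non-resonant potentials with $\abs V\le C\brak r^{-\beta}$ if and only if
\[
\beta>\max(2,n).
\]
The two terms have different origins. At low frequency $H$ behaves like an operator on a half-line, where the first moment is the natural quantity. At high frequency $\lambda$, a wave from a point source can be reflected at distance $r\sim\lambda t$ and refocus at time $t$. This produces the moment of order $n-1$.

Among the results later than \cite{BM}, the closest is due to Beceanu \cite{Be2}. He proved the $t^{-3/2}$ bound on $\HH^3$ when $\sup_z\int\abs{V(w)}/\sinh d(z,w)\,dw$ is small. That class allows local singularities, which ours does not, but a radial potential in it must satisfy $\int_1^\infty e^r\abs V dr<\infty$. Lawrie, L\"uhrmann, Oh and Shahshahani \cite{LLOS} proved local smoothing and Strichartz estimates for smooth potentials decaying faster than $r^{-3}$. In that setting they also excluded embedded resonances, and threshold resonances when $V\ge0$. Bouclet \cite{Bo} excluded a threshold eigenvalue for smooth perturbations.

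Several of our tools are borrowed. The low-frequency argument adapts the operator-valued Wiener lemma of Beceanu and Goldberg \cite{BG}, which was applied to resonances in \cite{Be1}. Its one-dimensional models are \cite{We,GS,EKMT,EHT}. The series used at high frequency are modeled on Sj\"ostrand's algebra \cite{Sj}, and the uniqueness argument is a monotonicity argument in the style of Kato \cite{Ka} and Donnelly \cite{Do}. The counterexamples for $n\ge3$ follow the scheme of Goldberg and Visan \cite{GV}, who combined the first Born term with the uniform boundedness principle for short times in Euclidean space. The matrix operators of \cite{BM} are not considered here, and we do not claim that the third moment in Theorem~\ref{main.thm}(ii) is optimal.

Sections~\ref{sec:kernel} and \ref{sec:op} contain kernel and operator bounds for the free resolvent, localized to annuli. Theorem~\ref{spec.thm} is proved in Section~\ref{sec:absence}. In Section~\ref{sec:full} we analyze the full resolvent, and in Sections~\ref{sec:disp} and \ref{sec:sharp} we prove Theorems~\ref{main.thm} and \ref{sharp.thm}.

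Throughout, $\one_j$ is the indicator of $A_j$, $\brak{f,g}:=\int fg$ is bilinear, and $(f,g):=\brak{f,\bar g}$. Outside Section~\ref{sec:sharp} we write $v_j:=\norm V_{L^\infty(A_j)}$. Implicit constants may depend on $n$, on $V$, and on the orders of derivatives and moments.

\section{Free resolvent kernel estimates}\label{sec:kernel}

For $\im\lambda>0$ we have
\begin{equation}\label{laplace}
R_0(\lambda):=(H_0-\lambda^2)^{-1}=\int_0^\infty e^{i\lambda s}S(s)\,ds,\qquad S(s):=\frac{\sin(s\sqrt{H_0})}{\sqrt{H_0}}.
\end{equation}
Let $\chi_+^a(x)=x_+^a/\Gamma(a+1)$, continued analytically in $a$. For $s>0$, the kernel of $S(s)$ at distance $d$ is given by the classical formula (see \cite{LP})
\begin{equation}\label{wave}
S(s;d)=c_n\chi_+^{-n/2}(\cosh s-\cosh d),\qquad c_n=\tfrac12(2\pi)^{-n/2}.
\end{equation}
The substitution $s=d+\sigma$ shows that $R_0(\lambda)$ has kernel $e^{i\lambda d}a(\lambda,d)$, where
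\begin{equation}\label{a.def}
a(\lambda,d)=c_n\int\chi_+^{-n/2}(\sigma)e^{i\lambda\sigma}\Omega^{-n/2}\,d\sigma,\qquad
\Omega:=\frac{2\sinh(\sigma/2)}\sigma\sinh(d+\sigma/2).
\end{equation}
This also defines the kernel for real $\lambda$.

\begin{lemma}\label{symbol}
For $\lambda\in\RR$, $d>0$ and $q\ge0$,
\begin{equation}\label{a.est}
\abs{\partial_\lambda^qa(\lambda,d)}\lesssim\brak\lambda^{\frac n2-1-q}(\sinh d)^{-\frac n2}\Bigl(1+\frac1{d\brak\lambda}\Bigr)^{\frac{n-1}2}.
\end{equation}
For $d\ge1$ and $\abs\lambda\ge1$,
\begin{equation}\label{a.asym}
\abs{\partial_\lambda^q\bigl[a(\lambda,d)^2\sinh^nd-c_n^2(-i\lambda)^{n-2}\bigr]}\lesssim\abs\lambda^{n-3-q}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=\brak\lambda^{-1}$ and $\delta=\min(d,\ell)$. Each $\lambda$-derivative inserts a factor $i\sigma$ in \eqref{a.def}, and for $\sigma\ge0$ we have
\[
\abs{\partial_\sigma^l\Omega^{-n/2}}\lesssim e^{-\sigma/8}\sinh(d+\sigma/2)^{-n/2}\min(1,d+\sigma)^{-l}.
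\]
Split the integral smoothly into a piece with $\sigma\le2\delta$ and pieces with $\varsigma/2\le\sigma\le2\varsigma$, where $\varsigma=2\delta,4\delta,\dots$. By homogeneity of $\chi_+^{-n/2}$, the first piece is $O(\delta^{q+1-n/2}(\sinh d)^{-n/2})$. For every $M$, the piece at scale $\varsigma$ is bounded by
\[
C_M\,\varsigma^{q+1-n/2}\sinh(d+\varsigma/4)^{-n/2}(1+\varsigma/\ell)^{-M}.
\]
The last factor comes from integration by parts and from $e^{-\sigma/8}$. If $d\ge\ell$, the sum of the pieces is $O(\ell^{q+1-n/2}(\sinh d)^{-n/2})$. If $d\le\ell$, it is at most
\[
C\sum_{\varsigma\ge d}\varsigma^{q+1-n}(1+\varsigma/\ell)^{-q-1}\lesssim\ell^{q+1/2}d^{1/2-n}.
\]
This proves \eqref{a.est}.

For $d\ge1$ write $(\sinh d)^{n/2}\Omega^{-n/2}=e^{-\sigma}+\sigma\Omega_1$, where $\Omega_1$ and its $\sigma$-derivatives are $O(e^{-\sigma/8})$ uniformly in $d$. The first term contributes $c_n(1-i\lambda)^{n/2-1}$ to $(\sinh d)^{n/2}a$. By the preceding argument, the second contributes a symbol of order $\frac n2-2$. Squaring gives \eqref{a.asym}.
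\end{proof}

The next lemma is the geometric reason why polynomial decay is enough. For an integer $m\ge0$, let $\beta_{jm}(z)$ be the $L^2$ norm of $(\sinh d(z,\cdot))^{-n/2}$ on the set $A_j\cap\{m\le d(z,\cdot)<m+1\}$.

\begin{lemma}
For $z\in A_k$ and $\ell>0$, the set $A_j\cap B(z,\ell)$ is empty if $\ell<\abs{j-k}-1$, and
\begin{equation}\label{vol}
\operatorname{vol}\bigl(A_j\cap B(z,\ell)\bigr)\lesssim e^{n(\ell+j-k)/2}.
\end{equation}
For every $p\ge0$, uniformly in $z\in\HH^{n+1}$,
\begin{equation}\label{beta}
\sum_{m\ge0}(m+1)^p\beta_{jm}(z)\lesssim j^p.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the triangle inequality. If two points have radii $r,r'$ and subtend the angle $\vartheta$ at $o$, then
\begin{equation}\label{cosine}
\cosh d=\cosh(r-r')+2\sinh r\sinh r'\sin^2(\vartheta/2).
\end{equation}
For $j,k\ge2$, the condition $d\le\ell$ therefore forces $\vartheta\lesssim e^{(\ell-j-k)/2}$, and \eqref{vol} follows. If $j=1$ or $k=1$ and the set is not empty, then $\ell\ge j+k-3$, so the bound $\operatorname{vol}A_j\lesssim e^{nj}$ suffices.

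It follows that $\beta_{jm}(z)=0$ for $m<\abs{j-k}-2$ and that $\beta_{jm}(z)\lesssim e^{n(j-k-m)/4}$. (For $m=0$, use that $d^{-n/2}$ is locally square integrable.) Hence the sum in \eqref{beta} is $O(\brak{j-k}^pe^{-n(k-j)_+/2})=O(j^p)$.
\end{proof}

The resolvent kernel is not locally square integrable when $n\ge3$, so we smooth out point masses at the scale of the wavelength. For $0<h\le1$, an \emph{$h$-atom at $z$} is a function $f$ with $\abs f\le h^{-n-1}\one_{B(z,h)}$.

\begin{lemma}\label{atom}
Let $f,g$ be $h$-atoms at $z,w$, and let $\lambda$ be real with $C_0^{-1}\le h\brak\lambda\le C_0$. With constants depending on $C_0$,
\begin{align}
\abs{\partial_\lambda^q\bigl[e^{-i\lambda d(z,y)}(R_0(\lambda)f)(y)\bigr]}&\lesssim h^{q+1-\frac n2}\sinh(d(z,y)+h)^{-\frac n2},\label{atom1}\\
\abs{\partial_\lambda^q\bigl[e^{-i\lambda d(z,w)}\brak{R_0(\lambda)f,g}\bigr]}&\lesssim h^{q+1-\frac n2}\sinh(d(z,w)+h)^{-\frac n2}.\label{atom2}
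\end{align}
Moreover,
\begin{equation}\label{atom3}
\one_jR_0(\lambda)f=\sum_{m\ge0}e^{im\lambda}F_{jm}(\lambda),\qquad \norm{\partial_\lambda^qF_{jm}}_{L^2}\lesssim h^{1-\frac n2}\beta_{jm}(z).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in B(z,h)$ we have $\abs{d(x,y)-d(z,y)}\le h$. By \eqref{a.est}, the left side of \eqref{atom1} is thus bounded by $Ch^{q+1-n/2}$ times the average over $x\in B(z,h)$ of
\[
(\sinh d(x,y))^{-n/2}\bigl(1+h/d(x,y)\bigr)^{(n-1)/2}.
\]
This average is $O((\sinh d(z,y))^{-n/2})$ if $d(z,y)\ge2h$, and $O(h^{-n/2})$ otherwise. This proves \eqref{atom1}. Integrating against $g$ gives \eqref{atom2}. For \eqref{atom3}, let $F_{jm}$ be the restriction of $e^{-im\lambda}\one_jR_0(\lambda)f$ to $\{m\le d(z,\cdot)<m+1\}$.
\end{proof}

\section{Resolvent operator estimates}\label{sec:op}

Between annuli, the wave propagator obeys essentially the same bound as on a half-line with Dirichlet condition. Set
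\[
\theta_{jk}(s):=\one_{\{s\ge\abs{j-k}-2\}}\min\bigl(1,e^{n(j+k-s)/2}\bigr).
\]
For $p\ge0$,
\begin{equation}\label{theta}
\int_0^\infty(s+1)^p\theta_{jk}(s)\,ds+\sum_{m\ge0}(m+1)^p\theta_{jk}(m)\lesssim\min(j,k)\max(j,k)^p.
\end{equation}
When $p\ge1$, the right side is at most $(jk)^p$.

\begin{proposition}\label{wave.prop}
For $s\ge0$, in the operator norm on $L^2$,
\[
\norm{\one_jS(s)\one_k}+\norm{\one_jS'(s)\one_k}\lesssim\theta_{jk}(s).
\]
\end{proposition}

\begin{proof}
Both operators vanish for $s<\abs{j-k}-1$, by \eqref{wave}. For $s\ge j+k+1$ their kernels are $O(e^{-ns/2})$, so their Hilbert--Schmidt norms are $O(e^{n(j+k-s)/2})$. Since $\norm{S'(s)}\le1$ and $\norm{S(s)}\le s$, it remains to bound $\one_jS(s)\one_k$ uniformly for $s\ge1$.

Take $\eta\in C_0^\infty(0,1)$ with $\eta\ge0$ and $\int\eta=1$, and let $\tilde S=\int\eta(\sigma)S(s+\sigma)\,d\sigma$. Then $\norm{S(s)-\tilde S}\le1$. In the variable $x=e^{-s}\cosh(s+\sigma)$, the kernel of $\tilde S$ is
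\[
c_ne^{-ns/2}\int\chi_+^{-n/2}(x-e^{-s}\cosh d)\,\eta_s(x)\,dx,
\]
where $\eta_s$ ranges over a bounded subset of $C_0^\infty(\RR)$. This kernel is $O(e^{-ns/2})$ and vanishes for $d\ge s+1$. Schur's test and \eqref{vol} give
\[
\norm{\one_j\tilde S\one_k}\lesssim e^{-ns/2}\bigl(e^{n(s+j-k)/2}e^{n(s+k-j)/2}\bigr)^{1/2}=1.\qedhere
\]
\end{proof}

We will work in the spaces with norms
\[
\norm f_{X_p}:=\sum_jj^p\norm{\one_jf}_{L^2},\qquad\norm u_Y:=\sup_j\norm{\one_ju}_{L^2}.
\]
By Proposition~\ref{wave.prop}, formula \eqref{laplace} defines $R_0(\lambda):X_1\to Y$ for all $\im\lambda\ge0$, and
\begin{equation}\label{R0.jk}
\norm{\one_jR_0(\lambda)\one_k}\lesssim\min(j,k).
\end{equation}
For real $\lambda$, put $R_0^m(\lambda):=\int_0^1e^{i\lambda\sigma}S(m+\sigma)\,d\sigma$. One integration by parts gives
\begin{equation}\label{Rm}
R_0(\lambda)=\sum_{m\ge0}e^{im\lambda}R_0^m(\lambda),\qquad
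\norm{\one_j\partial_\lambda^qR_0^m(\lambda)\one_k}\lesssim\brak\lambda^{-1}\theta_{jk}(m).
\end{equation}

\begin{lemma}\label{positive}
If $V$ is bounded and $H\ge\frac12H_0$, then $\cR=\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{R0.jk}, $\norm{\one_jR_0(i\eps)^{1/2}}^2\lesssim j$. Letting $\eps\to0$ gives $\norm{\one_j\varphi}^2\lesssim j(H_0\varphi,\varphi)$ for $\varphi\in H^2$. Let $u\in\cR$, and let $\eta_L=\eta(r/L)$, where $\eta\in C_0^\infty(\RR)$ is real and equals $1$ near $0$. For large $L$,
\[
\norm{\one_ju}^2\lesssim j(H\eta_Lu,\eta_Lu)=j\int\abs{\nabla\eta_L}^2\abs u^2=O(j/L).
\]
Hence $u=0$.
\end{proof}

\begin{lemma}\label{compact}
Suppose $\norm V_{(p)}<\infty$ with $p\ge1$, and let $\one_{\le L}=\sum_{j\le L}\one_j$. Then
\begin{equation}\label{trunc}
\sup_{\norm f_{X_p}\le1}\int_0^\infty\norm{VS(s)f-\one_{\le L}VS(s)\one_{\le L}f}_{X_p}\,ds\to0\qquad\text{as }L\to\infty.
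\end{equation}
The operator $VR_0(\lambda)$ is compact on $X_p$ and is norm continuous in $\im\lambda\ge0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{wave.prop}, the supremum is at most a constant times
\[
\sup_k\,k^{-1}\sum_{j:\max(j,k)>L}j^pv_j\min(j,k)\le\sum_jj^pv_j\min(1,j/L),
\]
which tends to zero. The truncated operator $\one_{\le L}VR_0(\lambda)\one_{\le L}$ is norm continuous by dominated convergence, and it is compact by elliptic regularity.
\end{proof}

\begin{lemma}\label{flux}
For $f\in X_1$,
\[
\lim_{\eps\to0^+}2\eps\norm{e^{-\eps r}R_0(0)f}_{L^2}^2=\int_0^\infty s\,(S(s)f,f)\,ds=-i(R_0'(0)f,f).
\]
\end{lemma}

\begin{proof}
The integral converges absolutely by \eqref{theta}. Differentiating $(R_0(i\eps)f,f)$ in $\eps$ gives
\[
2\eps\norm{R_0(i\eps)f}^2=\int_0^\infty se^{-\eps s}(S(s)f,f)\,ds.
\]
So it suffices to show that $\eps^{1/2}\norm{R_0(i\eps)f-e^{-\eps r}R_0(0)f}\to0$. Both terms, multiplied by $\eps^{1/2}$, are bounded from $X_1$ to $L^2$ uniformly in $\eps\le1$. We may therefore assume that $f$ is supported in a single annulus $A_k$. Since $\theta_{jk}$ is supported in $s\ge j-k-2$ and $\int(1+\abs{s-j})\theta_{jk}\,ds\le C_k$, the difference has $L^2(A_j)$ norm at most $C_f\,\eps e^{-\eps j}$. Summing the squares over $j$ finishes the proof.
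\end{proof}

\section{Absence of embedded and threshold eigenvalues}\label{sec:absence}

A single differential inequality handles positive energies and the threshold.

\begin{lemma}\label{ode}
Let $Q,b\ge0$ be functions on $[r_0,\infty)$ such that $E:=Q-b$ is locally absolutely continuous and $E'\ge b-\nu Q$, where $\nu\in L^1$ and $0\le\nu\le\frac12$. If $\liminf_{r\to\infty}Q=0$, then $Q\le b$ on $[r_0,\infty)$ and $\int^\infty e^{r/4}Q\,dr<\infty$.
\end{lemma}

\begin{proof}
We have $E'\ge\frac12b-\nu E$. If $E(r_1)>0$, then $Q\ge E\ge E(r_1)e^{-\int\nu}$ for all $r\ge r_1$, contrary to the hypothesis. Thus $E\le0$, and so $E'\ge\frac12b\ge-\frac12E$. It follows that $\abs E\lesssim e^{-r/2}$ and $\int_r^\infty Q\le\int_r^\infty b\le2\abs{E(r)}$.
\end{proof}

\begin{proposition}\label{unique}
Let $u\in Y$ solve $Hu=\lambda^2u$ with $\lambda\ge0$, and suppose that $\int_{r<L}\abs u^2=o(L)$. Assume $\norm V_{(0)}<\infty$ if $\lambda>0$, and $\norm V_{(1)}<\infty$ if $\lambda=0$. Then $u=0$.
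\end{proposition}

\begin{proof}
We may assume that $u$ is real. Regard $\varphi=(\sinh r)^{n/2}u$ as a function of $r$ with values in $L^2(S^n)$; norms and inner products in this proof refer to that space. Then
\[
\varphi''=(Z+W-\lambda^2)\varphi,\qquad Z:=-\frac{\Delta_{S^n}}{\sinh^2r},\qquad W:=V+\frac{n(n-2)}{4\sinh^2r},
\]
and $-Z'\ge2Z\ge0$. The computations below are justified because $u\in H^2_\loc$. Let $\omega(r)=\norm{W(r,\cdot)}_{L^\infty}$. Testing the equation against $\varphi$ times a squared cutoff gives
\begin{equation}\label{cacc}
\int_L^{2L}\norm{\varphi'}^2dr\lesssim\int_{L/2}^{4L}(L^{-2}+\lambda^2+\omega)\norm\varphi^2dr.
\end{equation}

For $\tau\ge0$ with $k^2:=\tau^2+\lambda^2>0$, set $\varphi_\tau=e^{\tau r}\varphi$ and
\[
Q_\tau=\norm{\varphi_\tau'}^2+k^2\norm{\varphi_\tau}^2,\qquad b_\tau=(Z\varphi_\tau,\varphi_\tau).
\]
The equation gives
\begin{equation}\label{mono}
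(Q_\tau-b_\tau)'=4\tau\norm{\varphi_\tau'}^2-(Z'\varphi_\tau,\varphi_\tau)+2(W\varphi_\tau,\varphi_\tau')\ge b_\tau-\frac\omega kQ_\tau.
\end{equation}

We first show that
\begin{equation}\label{start}
\int^\infty e^{r/4}\bigl(\norm\varphi^2+\norm{\varphi'}^2\bigr)dr<\infty.
\end{equation}
If $\lambda>0$, then \eqref{cacc} shows that the mean of $Q_0$ over $[L,2L]$ tends to zero. So \eqref{start} follows from \eqref{mono} and Lemma~\ref{ode}. If $\lambda=0$, we use instead
\[
Q=\norm{r\varphi'-\varphi}^2+\norm{r\varphi'}^2,\qquad b=2r^2(Z\varphi,\varphi).
\]
For $r\ge3$,
\begin{align*}
(Q-b)'&=2r\norm{\varphi'}^2-2r^2(Z'\varphi,\varphi)-6r(Z\varphi,\varphi)+2r(W\varphi,2r\varphi'-\varphi)\\
&\ge b-2r\omega Q.
\end{align*}
Here $r\omega$ is integrable at infinity and tends to zero. Since $u\in Y$ and $\sum_{j\ge L/2}v_j=o(1/L)$, the right side of \eqref{cacc} is $o(1/L)$. Hence the mean of $Q$ over $[L,2L]$ tends to zero, and Lemma~\ref{ode} again gives \eqref{start}.

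By \eqref{start}, $Q_{1/8}$ is integrable at infinity. Whenever $Q_\tau$ is integrable, \eqref{mono} and Lemma~\ref{ode} show that $Q_{\tau+1/8}$ is too. So $\liminf Q_\tau=0$ for all $\tau\in\frac18\mathbb N$. Now fix $r_0>0$. For such $\tau$ with $\tau\ge2\sup_{r\ge r_0}\omega$, Lemma~\ref{ode} applies on all of $[r_0,\infty)$ and gives $\tau^2\norm\varphi^2\le(Z\varphi,\varphi)$ there. Letting $\tau\to\infty$, we obtain $\varphi=0$ for $r\ge r_0$. Since $r_0$ is arbitrary, $u=0$.
\end{proof}

By Lemma~\ref{compact}, when $\norm V_{(1)}<\infty$ the operator
\[
T(\lambda):=1+VR_0(\lambda)
\]
is Fredholm of index zero on $X_1$.

\begin{lemma}\label{invert}
Suppose $\norm V_{(1)}<\infty$. Then $T(\lambda)$ is invertible for $\lambda\in\RR\setminus\{0\}$. Every $u\in\cR$ satisfies $u=-R_0(0)Vu$, and $u\mapsto Vu$ is a bijection from $\cR$ to $\ker T(0)$.
\end{lemma}

\begin{proof}
If $T(\lambda)f=0$ with $\lambda$ real, then $u=-R_0(\lambda)f\in Y$ satisfies $Vu=f$ and $Hu=\lambda^2u$. By \eqref{theta}, the function $\zeta\mapsto(R_0(\zeta)f,f)$ is Lipschitz on $\im\zeta\ge0$. Its value at $\lambda$ is $-(u,Vu)$, which is real. Therefore, as in Agmon's argument \cite{Ag},
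\[
2\lambda\eps\norm{R_0(\lambda+i\eps)f}_{L^2}^2=\im(R_0(\lambda+i\eps)f,f)=O(\eps).
\]
For $\lambda\ne0$ this implies $u\in L^2$, so $u=0$ by Proposition~\ref{unique}. For $\lambda=0$ we have $u\in\cR$.

Conversely, if $u\in\cR$, then $Vu\in X_1$, and $u+R_0(0)Vu$ is an element of $Y$ annihilated by $H_0$. It vanishes by Lemma~\ref{positive}. Hence $T(0)Vu=0$, and $u$ is determined by $Vu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec.thm}]
By Lemmas~\ref{compact} and \ref{invert}, the resolvent
\[
R(\lambda):=(H-\lambda^2)^{-1}=R_0(\lambda)T(\lambda)^{-1}
\]
extends continuously from the upper half-plane to $\RR\setminus\{0\}$, as a bilinear form on $X_1$. The spectrum in $(0,\infty)$ is therefore absolutely continuous. Zero is not an eigenvalue by Proposition~\ref{unique}. Lemma~\ref{invert} shows that $\dim\cR<\infty$, and elliptic estimates on unit balls show that $\cR\subset L^\infty$. By Lemma~\ref{flux}, the limit defining $\norm u_*^2$ exists and
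\begin{equation}\label{star}
(R_0'(0)Vu,Vu)=i\norm u_*^2.
\end{equation}
If $\norm u_*=0$, then $\int_{r<L}\abs u^2=o(L)$, and so $u=0$ by Proposition~\ref{unique}.
\end{proof}

Since $V$ tends to zero at infinity, the negative spectrum is discrete. Thus $P_c=\one_{(0,\infty)}(H)$.

\section{Full resolvent estimates}\label{sec:full}

In this section $f$ and $g$ are $h$-atoms at $z$ and $w$, and for real $\lambda\ne0$ we study
\begin{equation}\label{J}
J(\lambda):=\brak{R(\lambda)f,g}=\brak{R_0f,g}-\brak{T^{-1}VR_0f,R_0g}.
\end{equation}

\subsection{High frequencies}
Fix $N:=n+2$, and let $I_\Lambda:=\{\Lambda/2\le\abs\lambda\le2\Lambda\}$.

\begin{proposition}\label{high}
Suppose $\norm V_{(p)}<\infty$ with $p\ge1$. There is $\Lambda_0\ge1$ such that, for $\Lambda\ge\Lambda_0$, $h=1/\Lambda$ and $\lambda\in I_\Lambda$,
\begin{equation}\label{born}
J(\lambda)=\brak{R_0f,g}-\brak{VR_0f,R_0g}+\sum_{m\ge0}e^{im\lambda}E_m(\lambda),
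\end{equation}
where
\begin{equation}\label{Em}
\norm{E_m}_{C^N(I_\Lambda)}\le\Lambda^{n-3}e_m,\qquad\sum_m(m+1)^pe_m\le C.
\end{equation}
The numbers $e_m$ depend on $z,w$ but not on $\Lambda$ or on the atoms, and $C$ is independent of $z,w$.
\end{proposition}

\begin{proof}
By \eqref{Rm}, $\norm{VR_0(\lambda)}_{X_1\to X_1}\lesssim\brak\lambda^{-1}$, so the Born series converges when $\Lambda_0$ is large. Its term of order $l\ge2$ in $V$ is $(-1)^l\brak{(R_0V)^{l-1}R_0f,VR_0g}$. Write the $l$ potentials as sums over annuli $A_{j_1},\dots,A_{j_l}$. Expand $R_0f$ and $R_0g$ by \eqref{atom3}, and the $l-1$ inner resolvents by \eqref{Rm}. Each resulting summand is $e^{i(m_0+\dots+m_l)\lambda}$ times a function whose $C^N(I_\Lambda)$ norm is at most
\begin{equation}\label{chain}
C^l\Lambda^{n-2}\Lambda^{1-l}\;\beta_{j_1m_0}(z)\,v_{j_1}\theta_{j_1j_2}(m_1)\,v_{j_2}\cdots\theta_{j_{l-1}j_l}(m_{l-1})\,v_{j_l}\,\beta_{j_lm_l}(w).
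\end{equation}
Here we used that the norm $\sum_{q\le N}\sup\norm{\partial_\lambda^q\,\cdot\,}/q!$ is submultiplicative.

We sum the product of $\beta$'s, $v$'s and $\theta$'s against the weight
\[
(1+m_0+\dots+m_l)^p\le(l+1)^{p-1}\sum_{i=0}^l(m_i+1)^p.
\]
Fix the index $i$ that carries the weight. By \eqref{beta} and \eqref{theta}, summation over $m_i$ costs $(j_ij_{i+1})^p$, where we set $j_0=j_{l+1}=1$. For $i'\ne i$, summation over $m_{i'}$ costs $\min(j_{i'},j_{i'+1})$. We bound this minimum by $j_{i'}$ when $i'<i$, and by $j_{i'+1}$ when $i'>i$. Each of $j_1,\dots,j_l$ then occurs to a power at most $p$, so the weighted sum is at most $C^l(l+1)^p\norm V_{(p)}^l$.

Finally, $\Lambda^{1-l}\le\Lambda^{-1}\Lambda_0^{2-l}$, and the sum over $l\ge2$ converges for large $\Lambda_0$. Collecting the summands with $m_0+\dots+m_l=m$ defines $E_m$ and $e_m$.
\end{proof}

\subsection{Low frequencies}
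For a Banach space $E$, let $\cW(E)$ be the space of functions
\[
F(\lambda)=\int_\RR e^{i\lambda s}\check F(s)\,ds,\qquad\norm F_{\cW(E)}:=\int\norm{\check F(s)}_E\,ds<\infty,
\]
and let $\cW=\cW(\mathbb C)$. These spaces contain the compactly supported $C^2$ functions, and multiplication by $e^{im\lambda}$ is an isometry. A bounded family in $\cW(E)$ is called \emph{tight} if $\int_{\abs s>L}\norm{\check F}\,ds\to0$ uniformly as $L\to\infty$. The subscript $\loc$ means that a property holds after multiplication by any $\chi\in C_0^\infty(\RR)$.

Constant operators $B\in\cB(E)$ and functions $B\in\cW(\cB(E))$ act on $\cW(E)$ by multiplication. Let $\cM(E)$ be the closure of their span in the operator norm on $\cW(E)$. This norm dominates $\sup_\lambda\norm{B(\lambda)}$, as one sees by applying $B$ to $e^{-(\lambda-\lambda_0)^2}$ times a fixed vector. So $\cM(E)$ is a unital Banach algebra of operator-valued functions. Its elements preserve tightness, because the generators do. If $\int\norm{K(s)\varphi}\,ds\le C\norm\varphi$ for all $\varphi\in E$, then $\int e^{i\lambda s}K(s)\,ds$ acts on $\cW(E)$ with norm at most $C$. Hence \eqref{trunc} shows that
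\[
T\in\cM(X_p)\qquad\text{whenever }p\ge1\text{ and }\norm V_{(p)}<\infty.
\]

\begin{lemma}\label{wiener}
If $B\in\cM(E)$ and $B(\lambda_0)$ is invertible, then $B^{-1}$ agrees near $\lambda_0$ with an element of $\cM(E)$.
\end{lemma}

\begin{proof}
Let $\chi_\delta=\chi((\lambda-\lambda_0)/\delta)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. The norm $\norm{\chi_\delta}_\cW$ does not depend on $\delta$. For $B\in\cW(\cB(E))$,
\[
\norm{\chi_\delta(B-B(\lambda_0))}_{\cM}\le\int\norm{\check B(s)}\,\norm{\check\chi(\cdot-\delta s)-\check\chi}_{L^1}\,ds\to0\qquad\text{as }\delta\to0.
\]
By density, the left side tends to zero for every $B\in\cM(E)$. For small $\delta$, a Neumann series therefore inverts $B(\lambda_0)+\chi_\delta(B-B(\lambda_0))$.
\end{proof}

\begin{proposition}\label{low}
Suppose $\norm V_{(1)}<\infty$, and fix $h$. The following statements hold uniformly over all $h$-atoms $f,g$, with arbitrary centers.
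\begin{enumerate}
\item[(a)] The functions $\lambda J$ form a tight family in $\cW_\loc$, and $\lambda J(\lambda)\to i\brak{\Pi f,g}$ as $\lambda\to0$.
\item[(b)] If $\cR=\{0\}$, then $J$ and $J'$ are bounded in $\cW_\loc$.
\item[(c)] If $\norm V_{(3)}<\infty$, then $(\lambda J)'$ and $(\lambda J)''$ are bounded in $\cW_\loc$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{atom2}, all derivatives of $\brak{R_0f,g}$ are locally bounded, uniformly in $f,g$. So this term of \eqref{J} has the stated regularity. By \eqref{atom3} and \eqref{beta}, for $\chi\in C_0^\infty$,
\begin{equation}\label{outer}
\norm{\partial_\lambda^q(\chi\one_jR_0f)}_{\cW(L^2)}\lesssim j^q.
\end{equation}
Since $\norm F_{\cW(X_p)}=\sum_jj^p\norm{\one_jF}_{\cW(L^2)}$, this has two consequences. First, $VR_0^{(q)}f$ is bounded in $\cW_\loc(X_{p-q})$ when $\norm V_{(p)}<\infty$. Second, $F\mapsto\brak{F,\chi R_0^{(q)}g}$ is bounded from $\cW(X_q)$ to $\cW$.

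The cases $q=0,1$ of \eqref{outer} also show that the inverse Fourier transform of $\chi\one_jR_0f$ has mass $O(\min(1,j/L))$ in $\abs s>L$. Hence the functions $\chi VR_0f$ form a tight family in $\cW(X_1)$. For the same reason, pairing with $\chi R_0g$ takes tight families in $\cW(X_1)$ to tight families in $\cW$.

\smallskip
\emph{Part (b).} By Lemmas~\ref{invert} and \ref{wiener} and a partition of unity, $T^{-1}\in\cM_\loc(X_1)$. So $F_f:=T^{-1}VR_0f$ is bounded in $\cW_\loc(X_1)$, and \eqref{J} gives the claim for $J$. The symmetry of $R_0$ yields
\[
J(\lambda)-J(\mu)=\brak{(R_0(\lambda)-R_0(\mu))T(\lambda)^{-1}f,\,T(\mu)^{-1}g}.
\]
Since $T^{-1}f=f-F_f$, it follows that
\[
J'=\brak{R_0'f,g}-\brak{F_f,R_0'g}-\brak{R_0'f,F_g}+\brak{R_0'F_f,F_g}.
\]
The first three terms have been treated above. The last is bounded in $\cW_\loc$ because $\int s\norm{\one_jS(s)\one_k}\,ds\lesssim jk$.

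\smallskip
\emph{Part (a).} We claim that $\lambda T^{-1}\in\cM_\loc(X_1)$. By Lemmas~\ref{invert} and \ref{wiener}, only a neighborhood of $\lambda=0$ needs attention. Put $f_a=Vu_a$. Choose compactly supported $g_a\in L^2$ with $\brak{g_a,u_b}=\delta_{ab}$, and $\ell_a\in X_1^*$ with $\ell_a(f_b)=\delta_{ab}$. Let $K\varphi=\sum_a\ell_a(\varphi)g_a$. Since $u_b=-R_0(0)f_b$, every $\varphi\in X_1$ satisfies
\begin{equation}\label{cancel}
\brak{T(\lambda)\varphi,u_b}=\lambda\brak{R_1(\lambda)\varphi,f_b},
\end{equation}
where
\[
R_1(\lambda):=\frac{R_0(\lambda)-R_0(0)}\lambda=i\int_0^\infty e^{i\lambda\sigma}\int_\sigma^\infty S(s)\,ds\,d\sigma.
\]
If $(T(0)+K)\varphi=0$, then pairing with $u_b$ gives $\ell_b(\varphi)=0$ for all $b$. So $\varphi\in\ker T(0)=\operatorname{span}\{f_a\}$, and hence $\varphi=0$. Thus $G:=(T+K)^{-1}$ exists near $0$ and agrees there with an element of $\cM(X_1)$. It satisfies
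\[
G(0)g_a=f_a,\qquad\ell_b(G(0)\varphi)=\brak{\varphi,u_b}.
\]
Applying \eqref{cancel} to $\varphi=Gg_a$, we find
\[
\delta_{ab}-\ell_b(Gg_a)=\lambda\Gamma_{ba},\qquad\Gamma_{ba}:=\brak{R_1Gg_a,f_b}.
\]
By \eqref{theta}, the map $F\mapsto\brak{R_1F,f_b}$ is bounded from $\cW(X_1)$ to $\cW$. So the entries of $\Gamma$ agree near $0$ with elements of $\cW$. By \eqref{star}, $\Gamma(0)=iI$, and Lemma~\ref{wiener} shows that the entries of $\Gamma^{-1}$ have the same property. The inversion formula for the finite-rank perturbation $T=G^{-1}-K$ now reads
\begin{equation}\label{woodbury}
\lambda T^{-1}\varphi=\lambda G\varphi+\sum_{a,b}(\Gamma^{-1})_{ab}\,\ell_b(G\varphi)\,Gg_a.
\end{equation}
This proves the claim, and tightness of $\lambda J$ follows from \eqref{J}.

At $\lambda=0$, the right side of \eqref{woodbury} equals $-i\sum_a\brak{\varphi,u_a}f_a$. We also have $\brak{VR_0(0)f,u_a}=-\brak{f,u_a}$ and $\brak{f_a,R_0(0)g}=-\brak{u_a,g}$. Inserting these in \eqref{J} gives the limit $i\brak{\Pi f,g}$.

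\smallskip
\emph{Part (c).} We work near one value of $\lambda$, and take $G=T^{-1}$ if this value is not zero. The operator $G^{-1}$ is injective and Fredholm of index zero on each of $X_1,X_2,X_3$. So $G$ is locally in $\cM(X_p)$ for $p=1,2,3$. Call $F$ \emph{regular} if $F^{(q)}$ is locally in $\cW(X_{3-q})$ for $q=0,1,2$. We have seen that $VR_0f$ is regular.

By \eqref{theta}, $VR_0^{(q)}$ maps $\cW(X_p)$ to $\cW(X_{p-q})$ for $1\le q<p\le3$, and $VR_0$ has these derivatives in the strong sense from $X_p$ to $X_{p-q}$. If $F$ is regular and $U=GF$, then taking difference quotients in $G^{-1}U=F$ gives
\[
U'=G(F'-VR_0'U),\qquad U''=G(F''-2VR_0'U'-VR_0''U).
\]
Hence $U$ is regular. In particular, $Gg_a$ is regular.

Next, $f_b\in X_3$, and by \eqref{theta} the map $F\mapsto\brak{R_1^{(q)}F,f_b}$ is bounded from $\cW(X_{q+1})$ to $\cW$ for $q\le2$. By the Leibniz rule, $\Gamma$ has two derivatives locally in $\cW$, and then so does $\Gamma^{-1}$. Thus \eqref{woodbury} shows that $\lambda T^{-1}VR_0f$ is regular, with uniform bounds. Pairing it with $R_0g$, and using \eqref{outer} and the Leibniz rule, proves (c).
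\end{proof}

\section{Dispersive estimates}\label{sec:disp}

We first reduce the kernel of the propagator to matrix elements between atoms, using finite propagation speed as in \cite{CGT}. Fix $\Phi(\lambda)=\int\eta(s)\cos(s\lambda)\,ds$, where $\eta\in C_0^\infty(-\frac14,\frac14)$, $\eta\ge0$ and $\int\eta=1$. Then $\Phi(0)=1$ and $\Phi\ge\frac12$ on $[-2,2]$. Since $\Phi$ is even and entire, $M_h:=\Phi(h\sqrt H)^2$ is well defined.

\begin{lemma}\label{smooth}
For $0<h\le1$, the kernel $m_z:=M_h(\cdot,z)$ is a uniformly bounded multiple of an $h$-atom at $z$, for almost every $z$. If $u\in\cR$, then $\brak{m_z,u}=u(z)$.
\end{lemma}

\begin{proof}
The support property follows from finite propagation speed for $\cos(s\sqrt H)$. So does the last claim, because $u$ is a stationary solution of the wave equation.

Let $c=\norm V_\infty+n^2/4$. The Trotter formula gives $\abs{e^{-\tau(H+c)}\varphi}\le e^{\tau\Delta}\abs\varphi$, and we have $\norm{e^{\tau\Delta}}_{L^2\to L^\infty}\lesssim\tau^{-(n+1)/4}$. Integrating in $\tau$, we obtain
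\[
\norm{(1+h^2(H+c))^{-N}}_{L^2\to L^\infty}\lesssim h^{-(n+1)/2}.
\]
The function $(1+h^2(x+c))^N\Phi(h\sqrt x)$ is bounded on $x\ge-c$, uniformly in $h$. So $\Phi(h\sqrt H)$ satisfies the same bound, and $\norm{M_h}_{L^1\to L^\infty}\lesssim h^{-n-1}$.
\end{proof}

Choose an even $\psi_0\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. With $\Lambda_0$ from Proposition~\ref{high} for $p=\kappa$, set
\[
\psi_{\Lambda_0}(\lambda)=\psi_0(\lambda/\Lambda_0),\qquad
\psi_\Lambda(\lambda)=\psi_0(\lambda/\Lambda)-\psi_0(2\lambda/\Lambda)\quad\text{for }\Lambda=2\Lambda_0,4\Lambda_0,\dots.
\]
The sum of the operators $e^{itH}\psi_\Lambda(\sqrt H)P_c$ converges strongly on $L^2$ to $e^{itH}P_c$. Factor out $M_h$ on both sides, with $h=1/\Lambda$. Stone's formula then shows that each of these operators has kernel
\begin{equation}\label{KL}
K_\Lambda(t;z,w)=\frac1{\pi i}\int_\RR e^{it\lambda^2}\psi_\Lambda(\lambda)\Phi(h\lambda)^{-4}\,\lambda\brak{R(\lambda)m_z,m_w}\,d\lambda.
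\end{equation}

Given $t>0$ and $\xi\ge0$, call $\Lambda$ \emph{critical} if $t\Lambda/2\le\xi\le8t\Lambda$. At most five of the dyadic values $\Lambda\ge1$ are critical. If there is one, then $\xi\ge t/2$ and $\Lambda\asymp\xi/t$.

\begin{lemma}\label{osc}
Let $\Lambda\ge1$, let $b\in C^N(\RR)$ be supported in $I_\Lambda$, and let $\mathcal I=\int e^{i(t\lambda^2+\xi\lambda)}b(\lambda)\,d\lambda$.
\begin{enumerate}
\item[(a)] If $\abs{b^{(q)}}\le\Lambda^{-q}$ for $q\le N$, then $\abs{\mathcal I}\lesssim t^{-1/2}$ for critical $\Lambda$, and $\abs{\mathcal I}\lesssim\Lambda(1+t\Lambda^2)^{-N}$ otherwise.
\item[(b)] If $\abs{b^{(q)}}\le1$ for $q\le N$, then $\abs{\mathcal I}\lesssim\min(\Lambda,t^{-1/2}+t^{-2})$ for critical $\Lambda$, and $\abs{\mathcal I}\lesssim\Lambda(1+t\Lambda)^{-N}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Lambda$ is not critical, then $\abs{2t\lambda+\xi}\gtrsim t\Lambda$ on $I_\Lambda$, and we integrate by parts $N$ times. The critical case of (a) is van der Corput's lemma. For the critical case of (b), split $b$ smoothly into pieces supported on intervals of unit length. Each piece within distance $1$ of $-\xi/2t$ contributes $O(t^{-1/2})$. A piece at distance $l\ge1$ contributes $O((tl)^{-2})$, after two integrations by parts. The bound by $\Lambda$ is trivial.
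\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
We first show that, uniformly in $z,w$,
\begin{equation}\label{high.sum}
\sum_{\Lambda>\Lambda_0}\abs{K_\Lambda(t;z,w)}\lesssim\begin{cases}t^{-3/2},&t\ge1,\\ t^{-\gamma},&t\le1.\end{cases}
\end{equation}
Insert \eqref{born} in \eqref{KL}, and consider its three terms in turn.

For the free term, apply \eqref{atom2} and Lemma~\ref{osc}(a) with $\xi=d(z,w)$. Its contribution is at most a constant times
\[
t^{-\frac{n+1}2}\Bigl(\frac\xi{\sinh\xi}\Bigr)^{n/2}\one_{\{\xi\ge t/2\}}+\sum_\Lambda\Lambda^{n+1}(1+t\Lambda^2)^{-N}.
\]
This is $O(t^{-N})$ for $t\ge1$ and $O(t^{-(n+1)/2})$ for $t\le1$.

The first Born term is an integral over $y\in\HH^{n+1}$. Apply \eqref{atom1} and Lemma~\ref{osc}(a) with $\xi=d(z,y)+d(w,y)$. The contribution is at most a constant times
\[
\int\frac{\abs{V(y)}}{(\sinh d(z,y)\sinh d(w,y))^{n/2}}\Bigl[t^{-1/2}\Bigl(\frac\xi t\Bigr)^{n-1}\one_{\{\xi\ge t/2\}}+\sum_\Lambda\Lambda^n(1+t\Lambda^2)^{-N}\Bigr]dy.
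\]
For $t\ge1$ the bracket is $O(t^{-3/2}\brak\xi^\kappa)$, since $(\xi/t)^{n-1}\lesssim(\xi/t)^\kappa$ when $\xi\ge t/2$, and $\kappa\ge1$. For $t\le1$ it is $O(t^{1/2-n}\brak\xi^\kappa)$. By the Cauchy--Schwarz inequality and \eqref{beta},
\begin{multline*}
\int\frac{\abs{V(y)}\brak\xi^\kappa\,dy}{(\sinh d(z,y)\sinh d(w,y))^{n/2}}\\
\lesssim\sum_{j,m,m'}v_j(1+m+m')^\kappa\beta_{jm}(z)\beta_{jm'}(w)\lesssim\norm V_{(\kappa)}.
\end{multline*}

For the remaining series, apply \eqref{Em} and Lemma~\ref{osc}(b) with $\xi=m$. The contribution is at most a constant times
\begin{equation}\label{rem}
\sum_me_m\Bigl[\Bigl(\frac mt\Bigr)^{n-2}\min\Bigl(\frac mt,\,t^{-1/2}+t^{-2}\Bigr)\one_{\{m\ge t/2\}}+\sum_\Lambda\Lambda^{n-1}(1+t\Lambda)^{-N}\Bigr].
\end{equation}
The bracket is $O(t^{-3/2}(m+1)^\kappa)$ for $t\ge1$, and $O(t^{-\kappa}(m+1)^\kappa)$ for $t\le1$. Since $\kappa\le\gamma$, this completes the proof of \eqref{high.sum}.

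It remains to consider $\Lambda=\Lambda_0$. Put $\chi=\psi_{\Lambda_0}\Phi(h\,\cdot)^{-4}$, $J=\brak{R(\lambda)m_z,m_w}$ and $F=\chi\lambda J$. By Proposition~\ref{low}(a) and Lemma~\ref{smooth}, these functions $F$ form a tight family in $\cW$, and
\[
\int\check F\,ds=F(0)=i\Pi(z,w).
\]
In particular, $K_{\Lambda_0}$ is bounded for all $t$, which proves (iii). For every compactly supported $F\in\cW$ we have
\begin{equation}\label{fresnel}
\int e^{it\lambda^2}F(\lambda)\,d\lambda=e^{i\pi/4}\sqrt{\frac\pi t}\int e^{-is^2/4t}\check F(s)\,ds.
\end{equation}
Therefore
\[
\Bigl\lvert K_{\Lambda_0}(t;z,w)-\frac{e^{i\pi/4}}{\sqrt{\pi t}}\Pi(z,w)\Bigr\rvert\lesssim t^{-1/2}\int\min(1,s^2/t)\abs{\check F(s)}\,ds.
\]
The right side is $o(t^{-1/2})$ uniformly in $z,w$, by tightness. If $\norm V_{(3)}<\infty$, it is $O(t^{-3/2})$ by Proposition~\ref{low}(c). This proves (ii).

Finally, if $\cR=\{0\}$, then integration by parts gives
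\[
K_{\Lambda_0}=\frac1{2\pi t}\int e^{it\lambda^2}(\chi J)'\,d\lambda.
\]
By Proposition~\ref{low}(b) and \eqref{fresnel}, this is $O(t^{-3/2})$, which proves (i).
\end{proof}

\section{Sharpness}\label{sec:sharp}

We now prove Theorem~\ref{sharp.thm}. Let $\sum j^\kappa v_j=\infty$, and fix a small $\delta>0$. Set $v_1=v_2=0$. On each block $2^l\le j<2^{l+1}$ where $\sum j^\kappa v_j$ exceeds $\delta$, scale the $v_j$ down so that this sum equals $\delta$. The full series still diverges, but now $\sum j^pv_j<\infty$ for all $p<\kappa$. Put $v=\sum v_j\one_j$.

The $(l,l')$ block of the matrix $v_j^{1/2}\min(j,k)v_k^{1/2}$ has Hilbert--Schmidt norm $O(\delta2^{-\abs{l-l'}/2})$. For small $\delta$, \eqref{R0.jk} therefore gives
\begin{equation}\label{small}
\norm{v^{1/2}R_0(i\eps)v^{1/2}}_{L^2\to L^2}\le\tfrac12\qquad\text{for all }\eps>0.
\end{equation}
Every real $V$ with $\abs V\le v$ thus satisfies $H\ge\frac12H_0$. By Lemma~\ref{positive}, $\cR=\{0\}$, so zero is not an eigenvalue. There are no positive eigenvalues by Proposition~\ref{unique}. Hence $P_c=1$.

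\subsection{The case $n\le2$}
Here $\sum jv_j=\infty$. Take $V=-v$, let $f$ be the indicator of $A_1$, and put $u_\eps=R(i\eps)f$ for $0<\eps\le1$.

Suppose that \eqref{disp} holds. Then $\abs{(e^{itH}f,f)}\lesssim\brak t^{-3/2}$ for all real $t$. The spectral measure of $f$ therefore has a density that is H\"older continuous of order $\frac12$. This density vanishes on $(-\infty,0]$, so
\begin{equation}\label{upper}
\norm{u_\eps}_{L^2}^2\lesssim\int_0^\infty\frac{x^{1/2}\,dx}{(x+\eps^2)^2}\lesssim\eps^{-1}.
\end{equation}

On the other hand, $\chi_+^{-n/2}$ is a positive measure for $n\le2$. By \eqref{a.def}, the kernel of $R_0(i\eps)$ is at least $ce^{-(n/2+\eps)d}$. The Born series converges by \eqref{small} and has nonnegative terms, so
\[
u_\eps\ge R_0(i\eps)\,v\,R_0(i\eps)f.
\]
Let $z\in A_j$ and $k\le j\le1/\eps$. On $A_k$ we have $R_0(i\eps)f\gtrsim e^{-nk/2}$. By \eqref{cosine}, $e^{d(z,y)}\lesssim e^{j+k}\vartheta^2$ for $y\in A_k$ with $\vartheta\ge e^{-k}$. Hence
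\[
\int_{A_k}e^{-nd(z,y)/2}\,dy\gtrsim e^{n(k-j)/2}\int_{e^{-k}}^1\frac{d\vartheta}\vartheta=ke^{n(k-j)/2}.
\]
Thus $u_\eps\gtrsim e^{-nj/2}\sum_{k\le j}kv_k$ on $A_j$. Summing over $1/(2\eps)\le j\le1/\eps$ gives
\[
\eps\norm{u_\eps}_{L^2}^2\gtrsim\Bigl(\sum_{k\le1/(2\eps)}kv_k\Bigr)^2\to\infty\qquad\text{as }\eps\to0.
\]
This contradicts \eqref{upper} and proves (i).

For (ii), take $V=0$. The free kernel on the diagonal is a multiple of $\int_0^\infty e^{it\lambda^2}\lambda\tanh(\pi\lambda)\,d\lambda$ when $n=1$, and of $\int_0^\infty e^{it\lambda^2}\lambda^2\,d\lambda$ when $n=2$. Its size as $t\to0$ is $t^{-(n+1)/2}=t^{-\gamma}$.

\subsection{The case $n\ge3$}
For a radial potential $V$ and $\zeta=\eps-it$, define
\[
\cL_\zeta(V):=\zeta^{-1/2}\int_0^\infty V(r)\,\partial_r^{n-1}e^{-r^2/\zeta}\,dr.
\]

\begin{lemma}\label{functional}
Let $V$ be real and radial, vanish for $r<2$, and satisfy $\norm V_{(n-3/2)}<\infty$ and $H\ge\frac12H_0$. Then for $t>0$,
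\[
\sup_{0<\eps\le1}\abs{\cL_{\eps-it}(V)}\le C\norm{e^{itH}}_{L^1\to L^\infty}+C_t,
\]
with $C_t<\infty$. If $V$ has compact support, then $C_t=O(t^{1-n})$ for $t\le1$.
\end{lemma}

\begin{proof}
Let $k_\lambda=e^{i\lambda r}a(\lambda,r)$ be the free resolvent kernel with pole at $o$, and set
\[
D(\lambda):=-\brak{T(\lambda)^{-1}Vk_\lambda,k_\lambda}.
\]
The first entry of this pairing vanishes for $r<2$. The operators $T(\lambda)^{-1}$ are uniformly bounded on $X_1$, by Lemmas~\ref{positive} and \ref{invert} and by \eqref{Rm}. Let $f$ be the $L^1$-normalized indicator of a small ball about $o$. Stone's formula and \eqref{J} give
\[
\brak{(e^{-\zeta H}-e^{-\zeta H_0})f,f}=-\frac1{\pi i}\int e^{-\zeta\lambda^2}\lambda\brak{T^{-1}VR_0f,R_0f}\,d\lambda.
\]
Now shrink the ball. By \eqref{a.est}, $\norm{\one_jR_0f}\lesssim\brak\lambda^{n/2-1}$ uniformly in $j\ge3$ and in the radius of the ball, so dominated convergence applies. Since $e^{-\eps H}$ and $e^{-\eps H_0}$ are uniformly bounded on $L^1$ for $\eps\le1$, we obtain
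\begin{equation}\label{Dbound}
\Bigl\lvert\int e^{-\zeta\lambda^2}\lambda D(\lambda)\,d\lambda\Bigr\rvert\lesssim\norm{e^{itH}}_{L^1\to L^\infty}+\norm{e^{itH_0}}_{L^1\to L^\infty}.
\end{equation}
The last norm is finite, and it is $O(t^{-(n+1)/2})=O(t^{1-n})$ for $t\le1$.

On the support of $V$, the function $k_\lambda$ satisfies \eqref{atom1} and \eqref{atom3} with $z=o$ and $h=1/\Lambda$. The proof of Proposition~\ref{high} uses nothing else about $f$ and $g$. So $D+\brak{Vk_\lambda,k_\lambda}$ is given on $I_\Lambda$ by a series satisfying \eqref{Em}, for any $p\ge1$ with $\norm V_{(p)}<\infty$. Also,
\[
\brak{Vk_\lambda,k_\lambda}=\operatorname{vol}(S^n)\int V(r)e^{2i\lambda r}a(\lambda,r)^2\sinh^nr\,dr.
\]
By \eqref{a.asym}, there is a constant $c\ne0$ such that
\[
D(\lambda)=c\,\lambda^{n-2}\int V(r)e^{2i\lambda r}\,dr+\tilde D(\lambda),
\]
where $\tilde D$ is locally bounded and is given on $I_\Lambda$, for large $\Lambda$, by a series satisfying \eqref{Em}. Here the error in \eqref{a.asym} has been split according to $m\le2r<m+1$.

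The functions $e^{-\eps\lambda^2}\psi_\Lambda$ have derivatives bounded uniformly in $\eps$ and $\Lambda$. Hence the contribution of $\tilde D$ to the integral in \eqref{Dbound} is bounded by a constant times the sum of $1$ and \eqref{rem}. For fixed $t$, the bracket in \eqref{rem} is $O((m+1)^{n-2})$, so \eqref{rem} is finite. If $V$ has compact support, we may take $p=n-1$, and then \eqref{rem} is $O(t^{1-n})$ for $t\le1$. Finally,
\[
\int e^{-\zeta\lambda^2+2i\lambda r}\lambda^{n-1}\,d\lambda=(2i)^{1-n}\sqrt{\pi/\zeta}\;\partial_r^{n-1}e^{-r^2/\zeta}.
\]
So the main term of $D$ contributes a fixed nonzero multiple of $\cL_\zeta(V)$.
\end{proof}

To prove (i), consider the functionals $b\mapsto\cL_{\eps-it}(bv)$ on the real Banach space $L^\infty(0,\infty)$. Their norms are at least
\[
\tfrac12\abs\zeta^{-1/2}\int v\,\abs{\partial_r^{n-1}e^{-r^2/\zeta}}\,dr.
\]
At $\eps=0$ we have $\abs{\partial_r^{n-1}e^{-r^2/\zeta}}\sim(2r/t)^{n-1}$ as $r^2/t\to\infty$. Since $\sum j^{n-1}v_j=\infty$, Fatou's lemma shows that the norms tend to infinity as $\eps\to0$. By the Banach--Steinhaus theorem, for each $t>0$ the set of $b$ with $\sup_\eps\abs{\cL_{\eps-it}(bv)}=\infty$ is a dense $G_\delta$. Choose $b$ with $\norm b_\infty\le1$ in the intersection of these sets over all rational $t>0$. By Lemma~\ref{functional}, the potential $V=bv$ has the properties required in (i).

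For (ii), we may assume $n-1\le\gamma'<n-\frac12=\gamma$. On the space of bounded real radial potentials supported in $A_3$, the functional $t^{\gamma'}\cL_{-it}$ has norm comparable to $t^{\gamma'-\gamma}$ as $t\to0$. By the Banach--Steinhaus theorem, there is such a potential with $\sup_{0<t\le1}t^{\gamma'}\abs{\cL_{-it}(V)}=\infty$. After multiplying it by a small constant, we may assume $H\ge\frac12H_0$. Letting $\eps\to0$ in Lemma~\ref{functional} then gives $\sup_{0<t\le1}t^{\gamma'}\norm{e^{itH}}_{L^1\to L^\infty}=\infty$. This completes the proof of Theorem~\ref{sharp.thm}.\qed

\end{document}
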